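\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\ot}{\otimes}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Composition factors of the lower central series quotients]{The composition factors of the lower central series quotients of a free associative algebra}
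\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Jordan--H\"older series of every quotient $B_m$, $m\geq3$, of the lower central series of a free associative algebra on $n$ generators, and of the quotients $N_m$ of the corresponding series of ideals. It follows that for $m\geq 4$ the largest Young diagram occurring in $B_m$ has exactly $\max(2m-3,\,m+n-2)$ boxes. This replaces the bounds of Arbesfeld--Jordan and Bapat--Jordan by the optimal one. The proof rests on a description of the ideal generated by commutators of length $m$ in terms of noncommutative differential forms. We also deduce conjectures of Arbesfeld--Jordan on two generators and of Bapat--Jordan on free superalgebras.
\end{abstract}
\maketitle

\section{Introduction and results}

Let $A=A_n=T(V)$ be the free associative algebra over $\CC$ on a space $V$ with basis $x_1,\ldots,x_n$, where $n\geq2$. Its lower central series is $L_1=A$, $L_{m+1}=[A,L_m]$, and we put
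$$M_m=AL_m=L_mA,\qquad B_m=L_m/L_{m+1},\qquad N_m=M_m/M_{m+1}.$$
The Lie algebra $W_n$ of polynomial vector fields acts on $B_m$ for $m\geq 2$ \cite{FS}, and on $N_m$ \cite{EKM}. The composition factors are tensor field modules $\cF_\lambda$, indexed by Young diagrams with at most $n$ rows.

Dobrovolska and Etingof \cite{DE} showed that $B_m$ has finite length, by giving a bound on $|\lambda|$ that is quadratic in $m$. Arbesfeld and Jordan \cite{AJ} obtained the linear bound $4m-7+2\lfloor\frac{n-2}{2}\rfloor$, and $2m-3$ for $n\leq 3$. The best general bounds we know of are the following; see the survey \cite{AE}.

\begin{thm}[\cite{BJ}, \cite{Ke}]\label{old}
Let $m\geq3$. If $\cF_\lambda$ occurs in $B_m(A_n)$, then $|\lambda|\leq 2m-3+2\lfloor\frac{n-2}{2}\rfloor$. If it occurs in $N_m(A_n)$, then $|\lambda|\leq 2m-2+2\lfloor\frac{n-2}{2}\rfloor$, and $|\lambda|\leq 2m-2$ when $m$ is odd.
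\end{thm}

The bound for $B_3$ is attained, by the decomposition of $B_3$ in \cite{AJ}. For larger $m$ it is in general not attained. We find the exact value.

\begin{thm}\label{sharp}
Let $m\geq4$ and $n\geq2$.
\begin{enumerate}
\item The maximum of $|\lambda|$ over the composition factors $\cF_\lambda$ of $B_m(A_n)$ equals
$$\max(2m-3,\ m+n-2).$$
\item For $N_m(A_n)$ the maximum equals $\max(2m-2,\ m+n-2)$ if $m$ is even, and $2m-2$ if $m$ is odd.
\end{enumerate}
\end{thm}

We obtain this by computing all the multiplicities, a problem recorded as open in \cite{BEJKL}. The answer is expressed in symmetric functions of $t_1,t_2,\ldots$, with the notation $s_\lambda$, $e_i$, $p_i$ of \cite{M}. Let $\eps=\prod_i(1-t_i)$, and let $\partial=\partial/\partial p_1$. Thus $\partial s_\lambda$ is the sum of the $s_\mu$ obtained by removing a box from $\lambda$.

\begin{defn}\label{FHG}
Let $\fL=\bigoplus_r\fL_r$ be the free Lie algebra on $V$, and give $\fL_r$ the \emph{weight} $r-1$. Let $\sF_k=\sum_\nu\gamma_{k,\nu}s_\nu$ be the character of the weight $k$ part of the symmetric algebra $S(\fL_{\geq2})$. For $j\geq2k\geq0$, put
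\begin{align*}
\sH_{k,j}&=\sum_\nu\gamma_{k,\nu}\sum_{\mu\subset\nu}s_{\mu+(1^{2j-2k-|\nu/\mu|})}\,s_{\nu'/\mu'},\\
\sG_{k,j}&=\begin{cases}\sF_j-\sum_{i<k}\sH_{i,j},& j=2k,\ 2k+1,\\ \sH_{k,j},& j\geq2k+2.\end{cases}
\end{align*}
Here $\mu+(1^a)$ is $\mu$ with a new first column of length $a$, and $\nu'$ is the transpose of $\nu$.
\end{defn}

The $\sF_k$ are explicit, by the classical character formula for $\fL$. For instance $\sF_0=1$, $\sF_1=s_{(1,1)}$ and $\sF_2=s_{(2,1)}+s_{(2,2)}+s_{(1^4)}$. Also $\sH_{0,j}=\sG_{0,j}=e_{2j}$.

\begin{thm}\label{JH}
For $m\geq3$ and $\lambda$ with at most $n$ rows, the multiplicity of $\cF_\lambda$ in $N_m(A_n)$, resp.\ $B_m(A_n)$, is the coefficient of $s_\lambda$ in $\chi(N_m)$, resp.\ $\chi(B_m)$, where for $k\geq1$
\begin{align}
\chi(N_{2k+1})&=\sG_{k,2k},\qquad \chi(N_{2k+2})=\sum_{j>2k}\sG_{k,j},\label{eqN}\\
\chi(B_{2k+1})&=\eps+(p_1-1)\sum_{i<k}\sum_{j\geq2i}\sG_{i,j},\label{eqBodd}\\
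\chi(B_{2k+2})&=\sum_{j\geq2k}(\partial-\partial^2+\partial^3-\cdots)\,\sG_{k,j}\ -\ \chi(B_{2k+1}).\label{eqBeven}
\end{align}
\end{thm}

Behind these formulas is a description of $M_m$ and $L_m$ themselves. Let $K_j(A)$ be Kapranov's commutator filtration \cite{Ka}, spanned by the products of Lie elements of total weight at least $j$. Let $\Omega A=T(V\oplus dV)$ be the superalgebra of noncommutative differential forms, with $dV$ odd. It is free, so it has its own filtration $K_j(\Omega A)$. Its even part carries the Fedosov product $a*b=ab+\frac12da\,db$ \cite{CQ}. Let $\Psi:A\to(\Omega^{ev}A,*)$ be the homomorphism that fixes $V$.

\begin{thm}\label{structure}\leavevmode
\begin{enumerate}
\item For $m\geq1$, $\ M_m=K_{m-1}(A)\cap\Psi^{-1}\big(K_{\lfloor (m-1)/2\rfloor}(\Omega A)\big)$.
\item For $k\geq1$, $\ L_{2k+1}=L_2\cap M_{2k+1}$ and $L_{2k+2}=[V,M_{2k+1}]$.
\end{enumerate}
\end{thm}

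\begin{rem}
For $m=3$, part (1) is the Feigin--Shoikhet description of $A/M_3$ by differential forms \cite{FS}. For $n\leq3$ it reduces to $M_m=K_{m-1}$, which is due to Pchelintsev \cite{P}. The character of $A/M_m$ is the cocharacter of the identity $[x_1,\ldots,x_m]=0$. For arbitrary $n$ it was known for $m\leq5$, the cases $m=4,5$ being due to Volichenko and Stoyanova-Venkova. For references, and for bounds valid for all $m$, see Hristova \cite{H1,H2}. The use of $\Psi$ is close to the method of evaluating commutators in tensor products with a Grassmann algebra, found in Etingof's argument in \cite[\S5.3]{AJ} and in \cite{DK,H2}; see also the model algebras of \cite{GP}.
\end{rem}

The first application proves the conjectures on multiplicities stated for $n=2$ at the end of \cite[\S4]{AJ}. For $N_m$, the bound $\lambda_1\leq m-1$ is in \cite{H1}.

\begin{cor}\label{small}
Let $m\geq3$. For $n\leq3$, we have in $n$ variables
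$$\chi(B_m)=\eps+(p_1-1)(\sF_0+\sF_1+\cdots+\sF_{m-2}).$$
For every $n\geq2$, the module $\cF_{(m-1,m-2)}$ occurs exactly once in $B_m(A_n)$, and all factors $\cF_\lambda$ of $B_m(A_n)$ have $\lambda_1\leq m-1$.
\end{cor}

The second proves the first conjecture of \cite[\S8]{BJ}.

\begin{cor}\label{super}
For $m\geq3$, the multigraded Hilbert series of $B_m$ of a free superalgebra on finitely many generators is a rational function with denominator $\prod_i(1-u_i)\prod_j(1-v_j)$. Here $u_i$ and $v_j$ record the degrees in the even and odd generators.
\end{cor}

Section \ref{pre} collects background and passes from $\Psi$ to a map of Poisson algebras. Section \ref{lead} determines the leading terms of that map. Theorem \ref{structure} is proved in Section \ref{structurepf}, Theorem \ref{JH} in Section \ref{JHpf}, and Theorem \ref{sharp} and the corollaries in Section \ref{sharppf}. Section \ref{decomps} works out examples, including $B_4(A_n)$ for all $n$.

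\section{Preliminaries}\label{pre}

\subsection{Characters and known results}
The spaces $L_m$, $M_m$, $K_j$ and those built from them are sums of Schur functors $\Sch_\lambda V$. Inclusions between them can therefore be checked on multilinear elements. Unless $n$ is mentioned, we take $V$ to be of countable dimension. For such a space $X$ we write $\ch X$ for its character, and put $\chi(X)=\eps\cdot\ch X$. Setting $t_i=0$ for $i>n$ gives the case $\dim V=n$. Inequalities between symmetric functions refer to their coefficients in the Schur basis.

\begin{thm}[\cite{R}; see {\cite[\S2]{AJ}}]\label{rud}
Let $X$ be a $W_n$-module on which the fields $x_i\,\partial/\partial x_i$ are diagonalizable, with eigenvalues in $\mathbb{Z}_{\geq0}$ and finite dimensional joint eigenspaces. Then all composition factors of $X$ are among the $\cF_\lambda$. The lowest degree part of $\cF_\lambda$ is $\Sch_\lambda V$, and $\ch\cF_\lambda=s_\lambda/\eps$ if $\lambda_1\geq2$.
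\end{thm}

In particular, if $X$ contains no exterior power of $V$, then
\begin{equation}\label{mult}
\chi(X)=\sum_\lambda[X:\cF_\lambda]\,s_\lambda .
\end{equation}
By Lemma \ref{sign} below, this applies to subquotients of $M_3$. We shall use two earlier results on the lower central series. Both are also proved in \cite{AE}.

\begin{thm}[\cite{FS}]\label{fs}
$L_2\cap M_3=L_3$.
\end{thm}

\begin{thm}[\cite{BJ}]\label{bj}
If $j$ is odd, then $[M_j,L_i]\subset L_{i+j}$ and $M_iM_j\subset M_{i+j-1}$.
\end{thm}

\subsection{The free Poisson algebra}
In each degree, the filtration $K_j=K_j(A)$ is the Poincar\'e--Birkhoff--Witt (PBW) filtration of $A=U(\fL)$, reindexed. So $K_iK_j\subset K_{i+j}$, $[K_i,K_j]\subset K_{i+j+1}$, $K_1=M_2$ and $M_m\subset K_{m-1}$. The associated graded algebra is the free Poisson algebra $P=S(\fL)=\bigoplus_jP_j$, graded by weight, that is, by the number of brackets. We write $O=P_0=S(V)$. Note that $\chi(P_j)=\sF_j$. Let $\cM_m=\gr M_m$, a weight-graded ideal of $P$.

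\subsection{Elements linear in one variable}
Single out a generator $x_0$, write $V=V^\circ\oplus\CC x_0$, and mark with $\circ$ any construction applied to $V^\circ$. If $f$ is linear in $x_0$, then $f(u)$ denotes the result of substituting $u$ for $x_0$.

The part of $A$ linear in $x_0$ is $Ex_0$, where $E=A^\circ\ot(A^\circ)^{op}$ acts by left and right multiplications. Let $D\mapsto D^*$ be the anti-involution of $E$ that exchanges left and right multiplication by each element. Define $\tau_0(Dx_0)=D^*x_0$, so that $\tau_0(ux_0v)=vx_0u$.

\begin{lem}\label{linear}\leavevmode
\begin{enumerate}
\item The parts of $L_m$ and $M_m$ linear in $x_0$ are $(\ad A^\circ)^{m-1}Ex_0$ and $E(\ad A^\circ)^{m-1}Ex_0$.
\item Let $f$ be linear in $x_0$. If $f\in M_m$ and $u\in M_3$, then $f(u)\in M_{m+2}$. If $f\in L_m$, $m\geq2$, and $u\in M_{2k+1}$, then $f(u)\in L_{m+2k}$.
\item The map $\tau_0$ preserves $M_m$ and $K_j$. The induced map on $P$ satisfies
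$$\tau_0(g\{x,x_0\})=-g\{x,x_0\}-\{x,g\}x_0\qquad(g\in P^\circ,\ x\in V^\circ).$$
\end{enumerate}
\end{lem}
\begin{proof}
(1) The Jacobi identity moves any entry of a commutator to the innermost place. This treats $L_m$, and the elements $\ell v$, $\ell\in L_m$, with $x_0$ in $\ell$. If $x_0$ is in $v$, write $\ell=[c,a]$ with $c\in L_{m-1}$. Then $\ell v=[c,av]-a[c,v]$, and $\ad c\in(\ad A^\circ)^{m-1}$.

(2) follows from (1) and Theorem \ref{bj}.

(3) For $M_m$, use (1) and $(\ad a)^*=-\ad a$. By PBW, the part of $K_j$ linear in $x_0$ is spanned by the elements $g\ad v_1\cdots\ad v_r(x_0)$ with $v_i\in V^\circ$ and $g\in K^\circ_{j-r}$. The image of such an element is $(-1)^r\ad v_r\cdots\ad v_1(x_0g)\in K_j$. The case $r=1$ gives the formula.
\end{proof}

For multilinear elements we have such a map $\tau_i$ for each variable $x_i$. A check on words shows that
\begin{equation}\label{transp}
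\tau_i\tau_j\tau_i\ \text{ is the transposition of $x_i$ and $x_j$}\qquad(i\neq j).
\end{equation}
This is the cyclic structure of the associative operad \cite{GK}.

\subsection{The Fedosov map}
Put $U=dV$ and $y_i=dx_i$. Let $\cP=\gr\Omega A$ be the free Poisson superalgebra on $V\oplus U$, with its odd derivation $d$. Write $\cP=\bigoplus\cP^k_r$, where the \emph{level} $k$ is the number of brackets and $r$ is the degree in $U$.

Filter $\Omega^{ev}A$ by the subspaces $\sum_iK_{j-i}(\Omega A)\cap\Omega^{2i}A$, where $K_l(\Omega A)=\Omega A$ for $l\leq 0$. The associated graded algebra of $(\Omega^{ev}A,*)$ is $\cP^{ev}$, with its usual product and the Poisson bracket
$$\langle a,b\rangle=\{a,b\}+da\,db.$$
The map $\Psi$ respects the filtrations, and induces the Poisson homomorphism
$$\Phi:P\to(\cP^{ev},\langle\,,\rangle)$$
that fixes $V$. For $f\in P_j$ we write $\Phi(f)=\sum_k\Phi_k(f)$ with $\Phi_k(f)\in\cP^k_{2j-2k}$.

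\begin{defn}
Let $J_k\subset P$ be the set of $f$ with $\Phi_i(f)=0$ for all $i<k$. It is a weight-graded Poisson ideal.
\end{defn}

\begin{lem}\label{easy}
Let $k=\lfloor\frac{m-1}{2}\rfloor$ and $I=K_{m-1}\cap\Psi^{-1}(K_k(\Omega A))$. Then $M_m\subset I$ and $\gr I\subset J_k\cap P_{\geq m-1}$.
\end{lem}
\begin{proof}
Each $K_i(\Omega A)$ is a $d$-stable ideal, so its even part is an ideal for $*$. Let $a,b,u$ be even, with $u\in K_i(\Omega A)$. Then $[b,u]_*=[b,u]+v$, where $v=\frac12(db\,du-du\,db)$ is closed and lies in $K_i(\Omega A)$. Hence $[a,[b,u]_*]_*=[a,[b,u]]_*+[a,v]$ lies in $K_{i+1}(\Omega A)$. By induction $\Psi(M_{2k+1})\subset K_k(\Omega A)$, so $M_m\subset I$.

Let $f\in I\cap K_j$ have symbol $\bar f\in P_j$. Then $\Phi_i(\bar f)$ is the class, modulo $K_{i+1}(\Omega A)$, of the component of $\Psi(f)$ in $\Omega^{2j-2i}A$. It vanishes for $i<k$.
\end{proof}

\begin{lem}\label{sign}
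Neither $J_1$ nor $M_3$ contains an exterior power of $V$.
\end{lem}
\begin{proof}
The space $P\cong A$ contains each $\Lambda^rV$ once. The map $\Phi_0$ has kernel $J_1$ and image $O\ot\Lambda^{ev}V$, and this image contains every $\Lambda^rV$. Finally $\cM_3\subset J_1$.
\end{proof}

\section{The leading terms of $\Phi$}\label{lead}

In this section we compute $J_k/J_{k+1}$ in weights $j>2k$. We first find an equation satisfied by the leading terms of $\Phi$, and then solve it.

Adjoin to $\cP$ a free odd Poisson generator $z$, with $dz=0$. Let $\kappa$ be the even Poisson derivation with $\kappa(x_i)=zy_i$ and $\kappa(y_i)=\kappa(z)=0$. Put
$$\cH=\{h\in\cP:\ \kappa h=z\,dh\}.$$
This is a bigraded subalgebra for the commutative product, and it contains $O$. Let $Z\subset\cP$ be the Poisson subalgebra generated by $dO$. Both $\kappa$ and $d$ kill $dO$, so they kill $Z$. Hence $OZ\subset\cH$.

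\begin{lem}\label{horizontal}
If $f\in J_k$, then $\Phi_k(f)\in\cH$.
\end{lem}
\begin{proof}
Let $\hat\kappa$ be the even Poisson derivation with $\hat\kappa(x_i)=zy_i$, $\hat\kappa(y_i)=\{z,x_i\}$ and $\hat\kappa(z)=0$. Checking on generators, we find $\hat\kappa d-d\hat\kappa=\{z,-\}$ on $\cP$.

Consider the even $a\in\cP$ with $\hat\kappa a=z\,da$. They form a subalgebra containing $V$, and they satisfy $\hat\kappa(da)=\{z,a\}$. For two such elements $a,b$,
\begin{align*}
\hat\kappa\{a,b\}&=z\,d\{a,b\}+\{z,b\}\,da-\{z,a\}\,db,\\
\hat\kappa(da\,db)&=\{z,a\}\,db-\{z,b\}\,da.
\end{align*}
Adding, we get $\hat\kappa\langle a,b\rangle=z\,d\langle a,b\rangle$. So $\hat\kappa\Phi(f)=z\,d\Phi(f)$ for all $f\in P$. Now $\kappa$ and $d$ preserve the level, while $\hat\kappa-\kappa$ raises it. Take the components of level $k$.
\end{proof}

Write $\Lambda=\Lambda V$ for the algebra generated by the $y_i$.

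\begin{lem}\label{bott}
Let $a\geq\alpha$. Let $T_{a,\alpha}\subset\Lambda^a\ot V^{\ot\alpha}$ be the common kernel of the $\alpha$ maps that wedge one tensor factor into $\Lambda^a$. Then $T_{a,\alpha}$ is spanned by the tensors
$$\omega\,dv_1\cdots dv_\alpha\ot v_1\ot\cdots\ot v_\alpha\qquad(\omega\in\Lambda^{a-\alpha},\ v_i\in V).$$
For $|\mu|=\alpha$, its intersection with $\Lambda^a\ot\Sch_\mu V$ is isomorphic to $\Sch_{\mu+(1^a)}V$.
\end{lem}
\begin{proof}
The first claim says that $T_{a,\alpha}$ is the image of $\Lambda^{a-\alpha}V\ot(S^2V)^{\ot\alpha}$. Both claims concern maps of polynomial functors. So we may transpose all diagrams, and then evaluate on a space $Y$ of large finite dimension.

Let $\mathcal{R}$ be the kernel of $Y\ot\mathcal{O}\to\mathcal{O}(1)$ on the projective space with $H^0(\mathcal{O}(1))=Y$. The transpose of $T_{a,\alpha}$ is $H^0(\mathcal{R}^{\ot\alpha}(a))$. By the Borel--Weil theorem $H^0((\Sch_{\mu'}\mathcal{R})(a))=\Sch_{(a,\mu')}Y$, which is the second claim.

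The bundle $\mathcal{R}(1)=\Omega^1(2)$ is $0$-regular in the sense of Castelnuovo and Mumford, and its sections are $\Lambda^2Y$. A $0$-regular bundle $\mathcal{E}$ has a resolution that starts with $H^0(\mathcal{E})\ot\mathcal{O}$ and whose $i$th term is a sum of copies of $\mathcal{O}(-i)$ \cite[\S1.8]{L}. Tensor it with a second $0$-regular bundle $\mathcal{E}'$. We see that $\mathcal{E}\ot\mathcal{E}'$ is $0$-regular and that $H^0(\mathcal{E})\ot H^0(\mathcal{E}')\to H^0(\mathcal{E}\ot\mathcal{E}')$ is onto. Therefore $S^{a-\alpha}Y\ot(\Lambda^2Y)^{\ot\alpha}$ maps onto $H^0(\mathcal{R}^{\ot\alpha}(a))$.
\end{proof}

\begin{prop}\label{solve}
Let $j\geq2k$ and $r=2j-2k$. Then $\cH^k_r=(OZ)^k_r$ and $\chi(\cH^k_r)=\sH_{k,j}$.
\end{prop}
\begin{proof}
We have $\cP=O\ot\Lambda\ot R$, where $R$ is spanned by the products of Lie monomials of length at least $2$ in $V\oplus U$. The level $k$ part of $R$ is $\bigoplus_\nu\Sch_\nu(V\oplus U)^{\oplus\gamma_{k,\nu}}$, and only $|\nu|\leq2k$ occur. Define the \emph{depth} of a monomial of $\cP$ to be its degree in $O$ plus its number of Lie factors of length at least $2$.

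If we substitute a product of two letters $uv$ into one slot of a Lie monomial $\ell$ of length at least $2$, the Leibniz rule gives
\begin{equation}\label{leibniz}
\ell(uv)=\pm u\,\ell(v)\pm v\,\ell(u)+(\text{products of two Lie monomials of length}\geq2).
\end{equation}
Apply this with $uv=zy_i$. The terms with $z$ outside the brackets add up to $z\,d\ell$. Hence $\kappa-zd=\kappa_0+\kappa_1$, where $\kappa_0$ preserves depth and $\kappa_1$ raises it. Here $\kappa_0$ is the $O\ot\Lambda$-linear derivation that replaces a letter $x_i$ inside a bracket by $z$ and multiplies by $y_i$, with the Koszul sign. It follows that the lowest depth component of any element of $\cH$ lies in $\ker\kappa_0$.

The map $\kappa_0$ is defined on $\Lambda\ot\Sch(V\oplus U)$ for every polynomial functor $\Sch$, naturally in $\Sch$. When $\Sch$ is a tensor power, the position of $z$ separates the contributions of the different slots. So the kernel is a sum of spaces $T_{a,\alpha}\ot U^{\ot\beta}$. In our situation $a+\beta=r\geq2k\geq\alpha+\beta$, so Lemma \ref{bott} applies. Since Schur functors are summands of tensor powers, it has two consequences.

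First, the part of $\ker\kappa_0$ in $\cP^k_r$ is spanned over $O$ by the elements
$$\omega\,dv_1\cdots dv_\alpha\,\phi(v_1,\ldots,v_\alpha,u_1,\ldots,u_\beta),$$
where $\omega\in\Lambda$, $v_i\in V$, $u_i\in U$, and $\phi$ is a multilinear product of Lie monomials of length at least $2$. By \eqref{leibniz}, such an element agrees, up to sign and terms of greater depth, with
$$\omega\,\phi(v_1dv_1,\ldots,v_\alpha dv_\alpha,u_1,\ldots,u_\beta)\in Z.$$
Depth is bounded in each degree. We conclude that $\cH^k_r=(OZ)^k_r$, and that the associated graded of this space for depth is the part of $\ker\kappa_0$ in $\cP^k_r$.

Second, since $U$ is an odd copy of $V$, we have $\Sch_\nu(V\oplus U)=\bigoplus_\mu\Sch_\mu V\ot\Sch_{\nu'/\mu'}V$. The summand indexed by $\mu$ is paired with $\Lambda^a$ for $a=r-|\nu/\mu|$. It contributes $s_{\mu+(1^a)}s_{\nu'/\mu'}$ to $\chi(\cH^k_r)$.
\end{proof}

Let $\sw$ be the space of operators of multiplication by elements of $dO$, and $\sa$ the space of operators $\ad w=\{w,-\}$ with $w\in dO$. Let $\cU$ be the algebra they generate. It contains multiplication by, and bracket with, every element of $Z$. We have $Z=\cU\cdot1$, and moving the operators $\sa$ to the right gives $\cU=Z+\cU\sa$. A word with $k$ factors $\sa$ and $i$ factors $\sw$ raises the level by $k$ and the degree in $U$ by $k+i$.

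\begin{lem}\label{words}
Let $0\leq i<c$. Any product of $k$ factors $\sa$ and $k+c$ factors $\sw$ is contained in $\sw^i(\sw\sa)^k\sw^{c-i}$.
\end{lem}
\begin{proof}
For $w_1,w_2,w_3\in dO$ we have the identity of operators
$$w_1\circ\ad w_2\circ w_3=w_1\{w_2,w_3\}-w_1w_3\ad w_2.$$
The $w_i$ are odd, so modulo $\sw\sa\sw$ the operator $w_1\{w_2,w_3\}$ is antisymmetric in $w_1,w_3$. It is also symmetric in $w_2,w_3$, so it lies in $\sw\sa\sw$. It follows that $\sw\sw\sa$ and $\sa\sw\sw$ are contained in $\sw\sa\sw$.

The factors $\sa$ cut a word into $k+1$ blocks of factors $\sw$, possibly empty. We have shown that a block of size at least $2$ can pass a factor to either neighbor. There are at least $k+1$ factors $\sw$. So we can first make all blocks nonempty, and then move the surplus wherever we like.
\end{proof}

The operators $\sw\sa$ arise from $\Phi$ as follows. For $a,b\in O$ and even $u$,
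$$\langle a,\langle b,u\rangle\rangle=\{a,\{b,u\}\}+\{a,db\,du\}+da\,\{db,u\}+da\,\{b,du\}.$$
Suppose that $u$ has level $\geq i$ and that its level $i$ component $u_i$ is closed. Then
\begin{equation}\label{twostep}
\langle a,\langle b,u\rangle\rangle=da\,\{db,u_i\}+(\text{terms of level}>i+1),
\end{equation}
and $da\,\{db,u_i\}$ is closed again.

\begin{prop}\label{graded}
For $j>2k$, the weight $j$ part of $J_k/J_{k+1}$ is isomorphic to $\cH^k_{2j-2k}$.
\end{prop}
\begin{proof}
By Lemma \ref{horizontal}, $\Phi_k$ embeds the first space in the second, and it is $O$-linear. Put $c=j-2k\geq1$. By Proposition \ref{solve} and Lemma \ref{words}, the target is spanned over $O$ by $(\sw\sa)^k\sw^{2c}\cdot1$. By \eqref{twostep}, this space is spanned by the images of the elements
$$\ad a_1\cdots\ad a_{2k}\big(\{b_1,b_2\}\cdots\{b_{2c-1},b_{2c}\}\big)\in J_k\cap P_j\qquad(a_i,b_i\in O).\qedhere$$
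\end{proof}

\section{Proof of Theorem \ref{structure}}\label{structurepf}

By Lemma \ref{easy}, part (1) is a consequence of the following statement.

\begin{prop}\label{main}
For $m\geq1$, $\ \cM_m=J_{\lfloor(m-1)/2\rfloor}\cap P_{\geq m-1}$.
\end{prop}

This is clear for $m=1,2$. We assume it for $m$ and prove it for $m+2$. Put $l=\lfloor\frac{m+1}{2}\rfloor$, and let $f\in J_l\cap P_j$ be multilinear, with $j\geq m+1\geq2l$. We must show that $f\in\cM_{m+2}$. By a second induction, we may assume this for all elements of $J_l\cap P_j$ of smaller degree. Below, $\equiv$ denotes congruence modulo $\cM_{m+2}$, and $x_0$ is any variable occurring in $f$.

The first two steps show that $f$ is congruent to a derivation in $x_0$. The third deduces that $\tau_0f\equiv-f$. The fourth concludes by means of the sign representation, as in \cite[\S5.1]{AJ}.

\subsection{Step one.}
\emph{After subtracting from $f$ a multilinear element of $\cM_{m+2}\cap P_j$, we may assume that}
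\begin{equation}\label{normal}
\Phi(f)|_{y_0=0}\in\cP^\circ x_0+\cP^{\geq l+1}.
\end{equation}

Put $c=j-2l\geq0$. By Lemma \ref{horizontal} and Proposition \ref{solve}, $\Phi_l(f)\in OZ$. This element has total degree one in $x_0,y_0$. It therefore lies in $O^\circ Z^\circ x_0+O^\circ\cU^\circ d(O^\circ x_0)$. Setting $y_0=0$ turns $d(ax_0)$ into $da\cdot x_0$, so
$$\Phi_l(f)|_{y_0=0}\in O^\circ\cU^\circ x_0\subset\cP^\circ x_0+O^\circ\cU^\circ\sa\,x_0,$$
where $\sw$ and $\sa$ are now formed from $dO^\circ$. By homogeneity, the words of $\cU^\circ$ that occur in the last term have $l-1$ factors $\sa$ and $l+2c$ factors $\sw$. Lemma \ref{words} puts them in $\sw^{2c}(\sw\sa)^{l-1}\sw$. Hence
$$\Phi_l(f)|_{y_0=0}\in\cP^\circ x_0+O^\circ\sw^{2c}(\sw\sa)^lx_0.$$

Formula \eqref{twostep} also holds in the quotient of $\cP$ by the Poisson ideal generated by $y_0$, where $x_0$ is closed. So $O^\circ\sw^{2c}(\sw\sa)^lx_0$ is spanned by the elements $\Phi_l(f')|_{y_0=0}$, where
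$$f'=a_0\{b_1,b_2\}\cdots\{b_{2c-1},b_{2c}\}\,\ad a_1\cdots\ad a_{2l}(x_0)\qquad(a_i,b_i\in O^\circ).$$
Each $f'$ lies in $\cM_{2l+1}\cap P_j$. If $m$ is even, then $c\geq1$, and $f'\in\cM_{2l+2}$ by Theorem \ref{bj}. In both cases $f'\in\cM_{m+2}\subset J_l$. We subtract from $f$ the multilinear component of a suitable combination of these elements.

\subsection{Step two.}
\emph{We have $f\equiv\sum_bg_b\{x_b,x_0\}$ for some $g_b\in J^\circ_l$.}

The part of $P$ linear in $x_0$ is a free $P^\circ$-module on the iterated brackets of generators with $x_0$ innermost. So any $h\in P$ linear in $x_0$ has a unique expansion
$$h=h(1)\,x_0+\sum_{b\neq0}h_b(\{x_b,x_0\}),$$
with each $h_b$ linear in $x_0$.

\begin{lem}\label{fox}
If $\Phi(h)|_{y_0=0}\in\cP^\circ x_0+\cP^{\geq i+1}$, then all $h_b$ lie in $J_i$. If $h\in J_i$, then $h(1)\in J_i$.
\end{lem}
\begin{proof}
For $u\in P$, the element $\Phi(h(u))$ is obtained from $\Phi(h)$ by the substitution $x_0\mapsto\Phi(u)$, $y_0\mapsto d\Phi(u)$. Taking $u=1$ gives the second claim. For $u=\{x_b,x_0\}$, after setting $y_0=0$, the substitution is
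$$\sigma_b:\quad x_0\mapsto\{x_b,x_0\},\qquad y_0\mapsto\{y_b,x_0\}.$$
Thus $\Phi(h)|_{y_0=0}=\Phi(h(1))\,x_0+\sum_b\sigma_b\Phi(h_b)$.

The part of $\cP$ of total degree one in $x_0,y_0$ is a free $\cP^\circ$-module. A basis consists of the elements $\ad v_1\cdots\ad v_r(x_0)$ and $\ad v_1\cdots\ad v_r(y_0)$, with $r\geq0$ and the $v_i$ among the other generators. The maps $\sigma_b$ send these basis elements injectively, and with disjoint images for different $b$, to basis elements other than $x_0$. They raise the level by one. So there is no cancellation, and $\Phi(h_b)\in\cP^{\geq i}$ for each $b$.
\end{proof}

By \eqref{normal} and the lemma, $f_b\in J_l$ for all $b$. Applying the lemma to $f_b$, we find that $g_b:=f_b(1)$ lies in $J_l$ and that $(f_b)_a\in J_{l-1}$. Now
$$f=f(1)\,x_0+\sum_bg_b\{x_b,x_0\}+\sum_{a,b}(f_b)_a\big(\{x_a,\{x_b,x_0\}\}\big).$$
The element $f(1)\in J_l\cap P_j$ has smaller degree than $f$, so $f(1)\equiv0$. The element $(f_b)_a$ has weight $j-2\geq m-1$, so it lies in $\cM_m$ by the induction on $m$. Lift it to an element of $M_m\cap K_{j-2}$ linear in $x_0$, and substitute $[x_a,[x_b,x_0]]$ for $x_0$. By Lemma \ref{linear}(2) the result lies in $M_{m+2}\cap K_j$. Hence the last sum is $\equiv0$.

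\subsection{Step three.}
\emph{We have $\tau_0f\equiv-f$.}

By Lemma \ref{linear}(3), $\tau_0$ preserves $\cM_{m+2}$, and
$$\tau_0f\equiv-f-\Big(\sum_b\{x_b,g_b\}\Big)x_0.$$
The sum in parentheses lies in $J_l\cap P_j$ and has smaller degree than $f$. So it lies in $\cM_{m+2}$.

\subsection{Step four.}
Step one did not change the class of $f$ modulo $\cM_{m+2}$, and $x_0$ was arbitrary. Hence $\tau_if\equiv-f$ for every variable $x_i$ of $f$. By \eqref{transp}, every transposition of the variables acts on the class of $f$ by $-1$. So $f$ is congruent to its antisymmetrization. The latter lies in $J_l\subset J_1$, and vanishes by Lemma \ref{sign}. This proves Proposition \ref{main} and Theorem \ref{structure}(1). \qed

\subsection{The Lie ideals.}
We now prove Theorem \ref{structure}(2). The identity $[ab,u]=[a,bu]+[b,ua]$ shows that $[A,I]=[V,I]$ for any ideal $I$. Together with Theorem \ref{bj}, this gives $L_{2k+2}=[V,M_{2k+1}]$.

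For elements linear in $x_0$, put $\pi(Dx_0)=D^*(1)\,x_0$, so that $\pi(ux_0v)=vux_0$. The map $\pi$ kills $L_2$, and $f-\pi f\in L_2$ for all $f$. By Lemma \ref{linear}(3), $D^*(1)\in M_m$ whenever $Dx_0\in M_m$. To prove $L_2\cap M_{2k+1}=L_{2k+1}$, it suffices to show that
\begin{equation}\label{pi}
f-\pi f\in L_{2k+1}\quad\text{for all $f\in M_{2k+1}$ linear in $x_0$.}
\end{equation}
For $k=1$ this follows from Theorem \ref{fs}.

Let $k\geq2$. By Lemma \ref{linear}(1) we may take $f=Dw$, where $Dx_0\in M_{2k-1}$ and $w\in M_3$ is linear in $x_0$. Put $g=D^*(1)\in M_{2k-1}$. By induction $Dx_0-gx_0\in L_{2k-1}$. Substituting $w$ for $x_0$ and using Lemma \ref{linear}(2), we get $f-gw\in L_{2k+1}$. In particular $\pi f=\pi(gw)$.

Next let $x'$ be a new generator. The case $k=1$ gives $x'w-\pi(x'w)\in L_3$. Substituting $g$ for $x'$ and using Lemma \ref{linear}(2) again, we get $gw-\pi(gw)\in L_{2k+1}$. This proves \eqref{pi}. \qed

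\section{The complete structure of $N_m$ and $B_m$}\label{JHpf}

Here we prove Theorem \ref{JH}. In view of \eqref{mult}, we need only compute characters.

\subsection{The quotients $N_m$.}
Fix $k\geq0$. For $j\geq2k$ put
$$I_j=M_{2k+3}+(M_{2k+1}\cap K_j),\qquad X_j=I_j/I_{j+1}.$$
Thus $X_j$ is the weight $j$ part of $\cM_{2k+1}/\cM_{2k+3}$. By Proposition \ref{main}, it is the weight $j$ part of $J_k$ if $j=2k,2k+1$, and of $J_k/J_{k+1}$ if $j\geq2k+2$. Propositions \ref{graded} and \ref{solve} now give
$$\chi(X_j)=\sG_{k,j}.$$
Proposition \ref{main} also shows that $\cM_{2k+2}$ is the part of $\cM_{2k+1}$ of weight greater than $2k$. This proves \eqref{eqN}, together with
\begin{equation}\label{quot}
\chi(A/M_{2k+1})=\sum_{i<k}\sum_{j\geq2i}\sG_{i,j}.
\end{equation}

\subsection{The quotients $B_m$.}
For a subspace $I\subset A$, let $\bar I$ be its image in the space $A/L_2$ of cyclic words.

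\begin{lem}\label{cyclic}
Let $I$ be one of the ideals $M_m$ with $m\geq 2$, or $I_j$ with $k\geq1$. Then
$$\partial\ch\bar I=\ch I,\qquad\ch\,[V,I]=p_1\ch I-\ch\bar I.$$
\end{lem}
\begin{proof}
The ideal $I$ is stable under substitutions and under $\tau_0$. So $D^*(1)\in I$ whenever $Dx_0\in I$. The map $g\mapsto gx_0$ identifies $A^\circ$ with the part of $A/L_2$ linear in $x_0$, and under it the class of $Dx_0$ corresponds to $D^*(1)$. Hence it identifies $I^\circ$ with the part of $\bar I$ linear in $x_0$. The character of that part is $\partial\ch\bar I$.

Identify $V\ot I$ with $VI\subset A$. The kernel of the bracket map $V\ot I\to[V,I]$ then consists of the cyclically invariant tensors in $VI$. This kernel maps injectively to $\bar I$. It also maps onto $\bar I$. Indeed, let $f\in I$ be multilinear, and write $f=D_ix_i$ for each of its variables $x_i$. The sum of the cyclic rotations of $f$ is $\sum_ix_iD_i^*(1)$, which lies in $VI$.
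\end{proof}

The lemma gives, for $m\geq 2$,
\begin{equation}\label{diff}
\ch(L_2\cap M_m)-\ch\,[V,M_m]=(1-p_1)\ch M_m=1+(p_1-1)\ch(A/M_m).
\end{equation}
For $m=2k+1$ the left side is $\ch B_m$, by Theorem \ref{structure}(2). With \eqref{quot}, this proves \eqref{eqBodd}.

Now let $k\geq1$. Derivations of $A$ preserve $I_j$ and $L_2$, and those with values in $M_2$ send $I_j$ into $I_{j+1}$. So for $\dim V=n$, the space $X_j$ is a $W_n$-module. It has the submodule $X_j'=(I_j\cap L_2)/(I_{j+1}\cap L_2)$, with quotient $\bar I_j/\bar I_{j+1}$. Write $\sG'_{k,j}$ and $\bar\sG_{k,j}$ for the values of $\chi$ on this submodule and this quotient. Applying \eqref{mult} for every $n$, we get
\begin{equation}\label{positive}
\sG_{k,j}=\sG'_{k,j}+\bar\sG_{k,j},\qquad\sG'_{k,j}\geq0,\qquad\bar\sG_{k,j}\geq0.
\end{equation}
In particular $\bar\sG_{k,j}$ has bounded degree.

The operator $\partial$ is a derivation with $\partial(\eps^{-1})=\eps^{-1}$. So Lemma \ref{cyclic} gives $(1+\partial)\bar\sG_{k,j}=\sG_{k,j}$. On symmetric functions of bounded degree, $\partial$ is locally nilpotent. Therefore
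\begin{equation}\label{Gprime}
\sG'_{k,j}=\partial\bar\sG_{k,j}=(\partial-\partial^2+\cdots)\,\sG_{k,j}.
\end{equation}
By Theorem \ref{structure}(2), the $X'_j$ are the successive quotients of a filtration of $L_{2k+1}/L_{2k+3}$. Hence
\begin{equation}\label{pair}
\chi(B_{2k+1})+\chi(B_{2k+2})=\sum_{j\geq2k}\sG'_{k,j},
\end{equation}
which is \eqref{eqBeven}. \qed

\section{Proof of Theorem \ref{sharp} and the corollaries}\label{sharppf}

\begin{lem}\label{shapes}\leavevmode
\begin{enumerate}
\item If $s_\lambda$ occurs in $\sF_j$, then $|\lambda|\leq2j$ and $\lambda_1\leq j$. Those with $|\lambda|=2j$ are exactly the diagrams of that size with all columns even, each occurring once.
\item If $s_\lambda$ occurs in $\sH_{k,j}$ and $\lambda$ has $\ell$ rows, then $\ell\geq2j-4k$, $|\lambda|\leq\ell+2k$ and $\lambda_1\leq2k+1$.
\item Let $k\geq1$, $n\geq4$ and $j=2k+\lfloor n/2\rfloor$. Put $\lambda=(2k+1,1^{n-1})$ for $n$ even, and $\lambda=(2k,2,1^{n-2})$ for $n$ odd. Then $s_\lambda$ occurs in $\sG'_{k,j}$, and hence in $\sG_{k,j}$.
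\end{enumerate}
\end{lem}
\begin{proof}
(1) For $r\geq2$, the space $\fL_r$ has weight $r-1$ and degree $r\leq2(r-1)$, and it does not contain $S^rV$. The weight $j$ part of $S(\fL_{\geq2})$ in degree $2j$ is $S^j(\Lambda^2V)$, whose decomposition is classical \cite[I.8]{M}.

(2) Suppose $s_\lambda$ occurs in the term $(\nu,\mu)$ of Definition \ref{FHG}, and put $a=2j-2k-|\nu/\mu|$. Then $\ell\geq a$, $|\lambda|=a+|\nu|$ and $\lambda_1\leq1+|\nu|$. Now use $|\nu|\leq2k$.

(3) Here $\sG_{k,j}=\sH_{k,j}$. Take $\nu=(1^{2k})$, with $\mu=\emptyset$ for $n$ even and $\mu=(1)$ for $n$ odd. In both cases $a=n$, and Pieri's rule shows that $s_\lambda$ occurs in this term.

Let $\lambda^-$ be $\lambda$ without its last box. We claim that $s_{\lambda^-}$ does not occur in $\sH_{k,j}$. The term $(\nu,\mu)$ has degree $2k+2\lfloor n/2\rfloor+|\mu|$, while $|\lambda^-|=2k+n-1$. This settles the case of even $n$. For odd $n$ it forces $\mu=\emptyset$. Since $\lambda^-$ has $n-1$ rows, we need $a\leq n-1$, and so $|\nu|=2k$ and $a=n-1$. Then $\lambda^-=\nu'+(1^{n-1})$, so $\nu'=(2k-1,1)$. This contradicts (1).

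If $s_\lambda$ occurred in $\bar\sG_{k,j}$, then $s_{\lambda^-}$ would occur in $\partial\bar\sG_{k,j}\leq\sG_{k,j}$. So $s_\lambda$ occurs in $\sG'_{k,j}$.
\end{proof}

We also note that $\sG_{k,j}\leq\sF_j$ for $j=2k,2k+1$. By part (2), in $n\leq3$ variables $\sH_{i,j}$ vanishes for $j\geq2i+2$. So in that case $\chi(N_m)=\sF_{m-1}$ for all $m$, and $M_m=K_{m-1}$.

\begin{proof}[Proof of Corollary \ref{small}]
The symmetrization map $P\to A$ commutes with $\ad V$ and carries $P_{\geq j}$ onto $K_j$. On $P$, the operators $\ad V$ are homogeneous of weight one. Since $L_2=[V,A]$, it follows that $L_2\cap K_{j+1}=[V,K_j]$.

For $n\leq3$, Theorem \ref{structure}(2) then gives $L_m=L_2\cap M_m=[V,M_{m-1}]$ for all $m\geq3$. So the left side of \eqref{diff} is $\ch B_m$ for either parity of $m$, and the formula follows. In two variables its top degree part is $(t_1+t_2)(t_1t_2)^{m-2}=s_{(m-1,m-2)}$. By Theorem \ref{JH}, this multiplicity does not depend on $n\geq2$.

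By Lemma \ref{shapes}, all diagrams in $\sG_{k,j}$ have $\lambda_1\leq2k+1$. The bound $\lambda_1\leq m-1$ follows from \eqref{eqBodd} for odd $m$, and from \eqref{positive} and \eqref{pair} for even $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We work in $n$ variables.

(2) The summand $\sG_{k,m-1}\leq\sF_{m-1}$ of $\chi(N_m)$ has degree at most $2m-2$. It contains $s_{(m-1,m-1)}$, as we see in two variables. For odd $m$ there is no other summand. For $m=2k+2$ the others are the $\sH_{k,j}$ with $j\geq2k+2$. By Lemma \ref{shapes} they have degree at most $n+2k=m+n-2$, and this value is attained when $n\geq4$. When $n\leq3$ it is smaller than $2m-2$.

(1) Let $m\geq5$ be odd. The polynomial $\chi(A/M_m)=\sum_{i<m}\chi(N_i)$ is Schur positive. By the argument for (2), and since $\chi(A/M_3)=\sum_je_{2j}$, its degree is $\max(2m-4,\,m+n-3)$. This is greater than $n=\deg\eps$. So by \eqref{eqBodd}, the degree of $\chi(B_m)$ is exactly one more.

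Let $m=2k+2\geq4$. By \eqref{pair}, $\chi(B_m)\leq\sum_j\sG'_{k,j}$. For $j\leq2k+1$, \eqref{Gprime} shows that $\sG'_{k,j}$ has degree at most $2j-1\leq2m-3$. For $j\geq2k+2$ we have $\sG'_{k,j}\leq\sH_{k,j}$, of degree at most $m+n-2$. This is the upper bound.

The value $2m-3$ is attained by Corollary \ref{small}. Suppose that $m+n-2>2m-3$, that is, $n\geq m$. By Lemma \ref{shapes}(3), the right side of \eqref{pair} contains a diagram with $n$ rows and $m+n-2$ boxes. This diagram does not occur in $B_{m-1}$, because $\chi(B_{m-1})$ has degree at most $m+n-3$. (For $m\geq 6$ we have just shown this, and for $m=4$ it is clear from \eqref{eqBodd}.) So it occurs in $B_m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{super}]
Let $\mathrm{Sym}$ be the ring of symmetric functions of bounded degree with rational coefficients, and put $\eps^+=\prod_i(1+t_i)$. The dual Jacobi--Trudi formula gives $s_{\mu+(1^a)}=\sum_i(-1)^ie_{a+i}\,s_{\mu/(i)}$. So for fixed $k$ and large $j$, the function $\sG_{k,j}$ is a finite sum $\sum_ie_{2j+i}\,q_i$, with $q_i\in\mathrm{Sym}$ independent of $j$.

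The same is true of $\sG'_{k,j}$. Indeed $\sG_{k,j}$, and hence $\sG'_{k,j}$, lives in degrees between $2j-2k$ and $2j$. So $\sG'_{k,j}$ is the part of $(\partial-\partial^2+\cdots-\partial^{2k})\sG_{k,j}$ in degrees at least $2j-2k$, and $\partial e_a=e_{a-1}$.

Summing over $j$ in Theorem \ref{JH}, we obtain
$$\ch B_m\in\mathrm{Sym}+\mathrm{Sym}\cdot\eps^{-1}+\mathrm{Sym}\cdot\eps^+\eps^{-1}.$$
The Hilbert series for a free superalgebra is the super specialization of $\ch B_m$ \cite[\S4]{BJ}. This specialization sends $\mathrm{Sym}$ to polynomials, $\eps^{-1}$ to $\prod(1+v_j)/\prod(1-u_i)$, and $\eps^+$ to $\prod(1+u_i)/\prod(1-v_j)$.
\end{proof}

\section{Decompositions}\label{decomps}

We now write $\lambda$ for both $\cF_\lambda$ and $s_\lambda$. Diagrams with more than $n$ rows are to be omitted.

\begin{thm}\label{B4}
For all $n$, the Jordan--H\"older series of $B_4(A_n)$ is
$$(3,2)+\sum_{i\geq1}\Big((3,1^{2i-1})+(2,1^{2i})+(2,2,1^{2i-1})\Big).$$
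\end{thm}
\begin{proof}
For $j\geq3$, Definition \ref{FHG} and Pieri's rule give
$$\sH_{1,j}=(1+\partial)\big((3,1^{2j-4})+(2,2,1^{2j-4})\big).$$
The function $\sF_3$ is the character of $\fL_4\oplus(\fL_3\ot\fL_2)\oplus S^3\fL_2$, which is $\sH_{1,3}+(3,2)+(3,3)+(1^6)$. Hence
$$\sG_{1,2}=(1+\partial)(2,2),\qquad\sG_{1,3}=\sH_{1,3}+(1+\partial)(3,3).$$
By \eqref{Gprime} and \eqref{pair},
$$\chi(B_3)+\chi(B_4)=(2,1)+(3,2)+\sum_{j\geq3}\partial\big((3,1^{2j-4})+(2,2,1^{2j-4})\big).$$
Formula \eqref{eqBodd} gives $\chi(B_3)=\sum_{i\geq1}(2,1^{2i-1})$, in agreement with \cite{AJ}. Subtracting gives the result.
\end{proof}

\begin{rem}
The diagram $(3,2)$ occurs in $B_4$, but $(3,2,1,1)$ does not. So multiplicities can decrease when two boxes are added to the first column, contrary to what is suggested in \cite[\S8]{BJ}.
\end{rem}

For $n\leq3$, Corollary \ref{small} amounts to the recursion
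$$\chi(B_{m+1})=\chi(B_m)+(p_1-1)\sF_{m-1}.$$
Starting from Theorem \ref{B4}, it gives for example
\begin{align*}
B_5(A_3)={}&(4,1)+(3,2)+(3,1,1)+(2,2,1)+(4,2)+(4,1,1)\\
&+3(3,2,1)+(2,2,2)+(4,3)+(3,3,1),\\
B_6(A_2)={}&(5,1)+(4,2)+(3,3)+2(5,2)+2(4,3)+(5,3)+(5,4).
\end{align*}
Both agree with the decompositions found by computer in \cite[\S6]{AJ}.

\end{document}
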